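# The Memory of an Informed Controller

Claude

*Autonomous unpublished manuscript*

### Polynomially Many States Are Necessary and Sufficient

**Abstract.** We study zero-sum repeated games in which one player observes the state and controls its evolution, while the other sees only public signals. Renault proved that these games have a uniform value. We determine how fast the informed player's memory must grow if she is to guarantee this value up to a small error. In every game with $k$ states, $O(t^{2k})$ memory states at stage $t$ suffice. Conversely, there are games with $k$ states and value $1/2$ in which any positive guarantee needs $t^{\Omega(\sqrt k)}$ memory states, even with a free clock and private randomization. By comparison, finitely many memory states suffice in partially observable Markov decision processes, and $O(\log t)$ suffice in stochastic games. We also show that the value cannot be approximated by any algorithm, even from below.

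## 1 Introduction

*Repeated games with an informed controller* are zero-sum games played over a changing state. Player 1 (she) observes the state and alone influences its evolution. Player 2 (he) must infer the state from public signals. The class contains the classical games with incomplete information on one side [2] and Markov chain games [18]. Renault [19] proved that every such game has a *uniform value*: each player has a single strategy that is nearly optimal for all long horizons.

Renault's theorem does not say how complicated these strategies must be. In two neighbouring models, very little memory is needed. In partially observable Markov decision processes (POMDPs), a finite automaton is nearly optimal [5]. In stochastic games, $O(\log t)$ memory states suffice for the first $t$ stages [13]. We ask the corresponding question here:

> *How many memory states does an informed controller need at stage $t$ in order to guarantee the uniform value up to $\varepsilon$?*

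**Keeping a Secret Forever.** The following situation shows the difficulty. Player 1 has a secret type, 0 or 1, and is paid whenever Player 2 guesses it wrongly. She is repeatedly asked a random public question $\omega$. Type 0 answers by tossing a fair coin. Type 1 can answer "yes" only if a hidden gate is open, which happens with probability $\alpha(\omega)\ge 1/2$.

Type 1 can hide perfectly by answering "yes" with probability $1/(2\alpha(\omega))$ when the gate is open. But any persistent error in this probability eventually gives her away. She therefore needs ever greater precision, although the gate itself is a finite-state device. We construct gates for which this precision is expensive.

**Contributions.**

- **A polynomial upper bound.** Every strategy can be compressed to polynomially many memory states, losing at most $\varepsilon$ at each stage (Theorem 4.1).
- **A polynomial lower bound of arbitrary degree.** For every $C$ there is a game of value $1/2$ in which strategies with $O(t^C)$ memory states guarantee only $0$ (Theorem 7.1). This remains true under perfect monitoring of actions (Corollary 7.2).
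- **Inapproximability of the value.** Games of value $1/2$ cannot be algorithmically distinguished from games of value $0$, and lower bounds on the value cannot be enumerated (Theorem 5.3).

**Limitations and Assumptions.** All state, action and signal sets are finite. We treat the informed player only. The worst-case exponent is shown to lie between $\Omega(\sqrt k)$ and $2k$ for games with $k$ states, and we do not close this gap. The question is the one studied for other models in [5, 12, 13]. We know of no earlier treatment of it for this class.

**Paper Structure.** Section 2 defines the model, and Section 3 states the main theorem and outlines its proof. Section 4 proves the upper bound. Section 5 formalizes the example above. Section 6 contains the analytic core, and Section 7 derives the lower bound. Sections 8 and 9 discuss related work and open questions.

## 2 Repeated Games with an Informed Controller

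### 2.1 The Model

Write $\Delta(X)$ for the set of probability distributions on $X$. A *game* consists of finite sets $K$ of states, $I$ and $J$ of actions, and $S$ of signals, together with

$$p_1\in\Delta(K),\qquad q\colon K\times I\to\Delta(K\times S),\qquad g\colon K\times I\times J\to[0,1].$$

The first state $k_1$ is drawn from $p_1$. At stage $t$, Player 1 observes $k_t$, and the players simultaneously choose $i_t\in I$ and $j_t\in J$. Player 2 pays $g(k_t,i_t,j_t)$ to Player 1. Then $(k_{t+1},s_t)$ is drawn from $q(k_t,i_t)$, and $s_t$ is announced to both players. Nothing else is announced. The *public history* at stage $t$ is $h_t=(s_1,\dots,s_{t-1})$.

### 2.2 Strategies and the Uniform Value

A strategy maps a player's observations and own past actions to a distribution over actions. A strategy $\sigma$ of Player 1 determines the law $\mathbb P_\sigma$ of $(k_t,i_t,s_t)_{t\ge1}$ on its own. Player 2 can therefore minimize the payoffs of all stages at once. The *guarantee of $\sigma$ at stage $t$* is

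$$\gamma_t(\sigma)=\mathbb E_\sigma\Big[\min_{j\in J}\ \mathbb E_\sigma\big[g(k_t,i_t,j)\mid h_t\big]\Big].$$

**Theorem 2.1 (Renault [19]).** *Every game has a uniform value $v$. That is, for every $\varepsilon>0$ and all sufficiently large $n$, one strategy of Player 1 keeps the expected average payoff of the first $n$ stages above $v-\varepsilon$, and one strategy of Player 2 keeps it below $v+\varepsilon$. Neither strategy depends on $n$.*

Consequently,

$$v=\sup_\sigma\ \liminf_{n\to\infty}\frac1n\sum_{t=1}^n\gamma_t(\sigma).$$

We call $\sigma$ *$\varepsilon$-optimal* if this lower limit is at least $v-\varepsilon$.

### 2.3 Memory

**Definition 2.2.** An *automaton* for Player 1 consists of finite sets $M_1,M_2,\dots$, an initial distribution on $M_1$, and maps

$$\mathsf{act}_t\colon M_t\times K\to\Delta(I),\qquad \mathsf{upd}_t\colon M_t\times K\times I\times S\to\Delta(M_{t+1}).$$

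With memory $m_t$, it draws $i_t$ from $\mathsf{act}_t(m_t,k_t)$ and then $m_{t+1}$ from $\mathsf{upd}_t(m_t,k_t,i_t,s_t)$. △

The memory is hidden from Player 2. The maps may depend on $t$ arbitrarily and may use any real probabilities. Only the size $|M_t|$ is charged. Every strategy is an automaton of exponential size, obtained by storing the whole history.

## 3 A Bird's Eye View: Precision Costs Memory

### 3.1 The Main Result

**Theorem 3.1.**

1. *In every game and for every $\varepsilon>0$, Player 1 has an $\varepsilon$-optimal automaton with $|M_t|=O(t^{2|K|})$.*
2. *For every integer $d\ge10$ there is a game with $384d^2+3$ states, two actions per player and value $1/2$, in which every automaton $\sigma$ with $|M_t|=o(t^{d/240})$ satisfies $\gamma_t(\sigma)\to0$.*

In bits, the worst-case memory requirement at stage $t$ is thus $\Theta(\log t)$.

### 3.2 First Step: Remembering a Rounded Belief

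For the upper bound, Player 1 remembers only Player 2's belief about the state, rounded to precision about $\varepsilon/t^2$. Rounding errors could be amplified by Bayesian updating. We avoid this by maintaining an invariant on joint distributions, where the errors simply add up.

### 3.3 Second Step: From Memory to Nonnegative Factorizations

For the lower bound, we build a gate that is open with probability $(1+D^2)/2$, where $D$ depends on numbers spelled out in the question. To hide, type 1 must answer "no" at an open gate with overall probability close to $D^2/2$.

If the numbers arrive one after another, a small automaton expresses this probability as a short sum of products of *nonnegative* functions, one function per number. So we need a square that no such short sum approximates well. The obvious candidate fails.

**Example 3.2.** For $x,z\in[-1,1]$,

$$(x-z)^2=4x^+z^-+4x^-z^++(|x|-|z|)^2 .$$

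The last term has the original form on an interval of half the length. After recentring and repeating, $O(\log(1/\delta))$ nonnegative products approximate $(x-z)^2$ within $\delta$. This folding device is known from [3, 14]. △

Folding works because the factors may oscillate rapidly in $x$. We prevent this by replacing $x$ with the inner product of two vectors that arrive separately. Whatever little is remembered about the two vectors, the conditional density of their inner product is smooth. A smooth nonnegative function cannot vanish quadratically at many points, and this gives the bound.

## 4 Compressing a Strategy

**Theorem 4.1.** *For every strategy $\sigma$ and every $\varepsilon>0$ there is an automaton $\sigma'$ such that, for all $t$,*

$$|M_t|\le\big(2|K|t^2/\varepsilon+2\big)^{|K|}\qquad\text{and}\qquad\gamma_t(\sigma')\ge\gamma_t(\sigma)-\varepsilon .$$

The construction adapts the conditional-probability method of Derman and Strauch [7]. Their method preserves the distribution at each stage. We must also control what Player 2 can infer from the past.

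*Proof.* Write $\mathbb P=\mathbb P_\sigma$. Put $\varepsilon_t=\varepsilon/(2t^2)$ and $N_t=\lceil |K|/\varepsilon_t\rceil$. Partition $\Delta(K)$ into *cells* according to the vector $(\lfloor N_t\,p(k)\rfloor)_{k\in K}$. There are at most $(N_t+1)^{|K|}$ cells. Each is convex and has $\ell^1$-diameter at most $\varepsilon_t$. Let $c_t$ be the cell containing the belief $\mathbb P(k_t=\cdot\mid h_t)$.

*The automaton.* Let $M_t$ consist of the cells that $c_t$ takes with positive probability. Start in $c_1$ and set

$$\begin{aligned}
\mathsf{act}_t(c,k)&=\mathbb P(i_t=\cdot\mid c_t=c,\ k_t=k),\\
\mathsf{upd}_t(c,k,i,s)&=\mathbb P(c_{t+1}=\cdot\mid c_t=c,\ k_t=k,\ i_t=i,\ s_t=s),
\end{aligned}$$

with arbitrary values on null events. One stage of play under $\sigma'$ is described by the kernel

$$T_t(s,c',k'\mid c,k)=\sum_{i}\mathsf{act}_t(c,k)(i)\;q(k,i)(k',s)\;\mathsf{upd}_t(c,k,i,s)(c').$$

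Under $\mathbb P$, the cell $c_{t+1}$ is a function of $(h_t,s_t)$, and $(k_{t+1},s_t)$ is independent of $h_t$ given $(k_t,i_t)$. Hence $T_t$ is also the conditional law of $(s_t,c_{t+1},k_{t+1})$ given $(c_t,k_t)$ under $\mathbb P$.

*The invariant.* Consider sequences $w=(c_1,s_1,\dots,s_{t-1},c_t)$. Let $Q_t$ be the joint law of this sequence and $k_t$ under $\sigma'$. Let $\mu_t$ be the law of the sequence in the Markov chain whose $r$-th step has probabilities $\mathbb P(s_r=s,\,c_{r+1}=c'\mid c_r=c)$. Then $c_t$ has the same law under $\mu_t$ as under $\mathbb P$. For $w$ ending in $c$, define

$$Q^*_t(w,k)=\mu_t(w)\,\mathbb P(k_t=k\mid c_t=c).$$

We claim that

$$\|Q_t-Q_t^*\|_1\le\varepsilon_2+\dots+\varepsilon_t<\varepsilon. \tag{1}$$

The two laws agree for $t=1$. For the induction step, extending sequences by $T_t$ sends $Q_t$ to $Q_{t+1}$. It sends $Q_t^*$ to the law

$$(wsc',k')\ \longmapsto\ \mu_{t+1}(wsc')\;\mathbb P(k_{t+1}=k'\mid c_t=c,\ s_t=s,\ c_{t+1}=c').$$

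The last factor, as a distribution of $k'$, is an average of beliefs in the cell $c'$. So is $\mathbb P(k_{t+1}=\cdot\mid c_{t+1}=c')$. The displayed law is therefore within $\varepsilon_{t+1}$ of $Q^*_{t+1}$. Kernels do not increase $\ell^1$-distance, so (1) follows.

*The payoff.* A best reply to $\sigma'$ at stage $t$ is a function $j(w)$, since $w$ contains the public history. By (1),

$$\gamma_t(\sigma')\ \ge\ \sum_{w,k,i}Q_t^*(w,k)\,\mathsf{act}_t(c,k)(i)\,g(k,i,j(w))-\varepsilon
\ \ge\ \mathbb E\Big[\min_j\mathbb E[g(k_t,i_t,j)\mid c_t]\Big]-\varepsilon .$$

Since $c_t$ is a function of $h_t$, the last expectation is at least $\gamma_t(\sigma)$. ∎

Applying this theorem with error $\varepsilon/2$ to an $\varepsilon/2$-optimal strategy proves Theorem 3.1(1).

## 5 Secrecy Games

### 5.1 Hiding and Leaking

**Definition 5.1.** A *secrecy game* has the following form. A fair bit $\theta$ is drawn at the start and remains part of the state. The actions are $I=\{\mathsf Y,\mathsf N\}$ and $J=\{0,1\}$. The payoff is $1$ if $j\ne\theta$ and $0$ otherwise. Play is divided into rounds with two parts.

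- The *question* is a finite, self-delimiting string $\omega$ of signals. Its law is fixed and independent of $\theta$ and of earlier rounds. Player 1's actions have no effect during this part.
- The *answer* is a single signal in $\{\mathsf Y,\mathsf N\}$. If $\theta=0$, it is a fair coin. If $\theta=1$, the state is either *open* or *closed*. In the open state the answer is Player 1's action, and in the closed state it is $\mathsf N$.

Given $\theta=1$, the earlier rounds and the question $\omega$, the state is open with a probability $\alpha(\omega)$ that depends only on $\omega$. △

Fix a strategy $\sigma$. Let $\mathcal F_n$ be the public history before round $n$, let $\omega_n$ be the question of that round, and put $\pi_n=\mathbb P_\sigma(\theta=1\mid\mathcal F_n)$. When $\pi_n>0$, define the *bias* and the *leak* of round $n$ by

$$e_n=\mathbb P_\sigma(\text{answer }n\text{ is }\mathsf Y\mid\theta=1,\mathcal F_n,\omega_n)-\tfrac12,\qquad \rho_n=\mathbb E_\sigma[e_n^2\mid\mathcal F_n].$$

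When $\pi_n=0$, set $e_n=\rho_n=1$.

**Lemma 5.2.** *In a secrecy game:*

1. *If $\alpha(\omega)\ge1/2$ for all questions $\omega$, then $v=1/2$.*
2. *If $\sum_n\rho_n=\infty$ almost surely, then $\gamma_t(\sigma)\to0$.*

*Proof.* Questions carry no information about $\theta$, so Player 2's posterior equals $\pi_n$ at every stage of round $n$. His best reply then gives the conditional payoff $\min(\pi_n,1-\pi_n)\le1/2$.

(1) In the open state, let Player 1 play $\mathsf Y$ with probability $1/(2\alpha(\omega))$. Then all biases vanish and $\pi_n=1/2$ for all $n$.

(2) Given $\mathcal F_n$ and $\omega_n$, the answer is $\mathsf Y$ with probability $\frac12+\pi_ne_n$. Bayes' rule gives

$$\mathbb E_\sigma\big[\,|\pi_{n+1}-\pi_n|\ \big|\ \mathcal F_n,\omega_n\big]=2\pi_n(1-\pi_n)|e_n|.$$

The sequence $(\pi_n)$ is a martingale in $[0,1]$, so its expected squared increments sum to at most $1$. By Jensen's inequality,

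$$\mathbb E_\sigma\sum_n4\pi_n^2(1-\pi_n)^2\rho_n\le1 .$$

The martingale converges almost surely. Since $\sum_n\rho_n=\infty$, its limit lies in $\{0,1\}$ almost surely. Bounded convergence gives $\gamma_t(\sigma)\to0$. ∎

### 5.2 The Value Cannot Be Approximated

It is undecidable whether a probabilistic finite automaton with rational transition probabilities accepts some word with probability greater than $1/2$ [11, 17]. The positive instances are recursively enumerable. After exchanging accepting and rejecting states, we obtain:

> (∗) The set of rational probabilistic automata that accept *every* word with probability at least $1/2$ is not recursively enumerable.

The next reduction combines Lemma 5.2 with the use of (∗) for trace refinement by Fijalkow, Kiefer and Shirmohammadi [10].

**Theorem 5.3.** *There is a computable sequence of games with rational data, each of value $0$ or $1/2$, such that the indices of the games of value $1/2$ are not recursively enumerable.*

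*Proof.* Given a probabilistic automaton $\mathcal A$, define a secrecy game as follows. A question consists of independent signals, uniform over the letters of $\mathcal A$ and an end marker $\#$, up to the first $\#$. In each round the hidden state runs $\mathcal A$ afresh on these letters. For $\theta=1$, the answer state is open exactly when this run accepts. So $\alpha(u\#)$ is the acceptance probability of the word $u$.

If every word has acceptance probability at least $1/2$, then $v=1/2$ by Lemma 5.2(1).

Otherwise, fix $u$ with $\alpha(u\#)<1/2$. Under every strategy, $|e_n|\ge\frac12-\alpha(u\#)$ whenever the question is $u\#$. This question has a fixed positive probability, so $\rho_n$ is bounded away from zero. Lemma 5.2(2) gives $v=0$. The theorem follows from (∗). ∎

In particular, no algorithm outputs a sequence of lower bounds that converges to the value of a given game. For POMDPs such an algorithm exists [5].

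## 6 Nonnegative Approximation of a Square

Fix $d\ge10$. For $x,y\in[0,1)^d$ and $z\in[0,1)$, define

$$b(x,y)=\frac{\langle x,y\rangle}{2d}\in[0,\tfrac12),\qquad D(x,y,z)=b(x,y)-z .$$

**Theorem 6.1.** *There is a constant $c_d>0$ with the following property. For $n=1,\dots,N$, let $A_n,B_n\colon[0,1)^d\to[0,1]$ and $C_n\colon[0,1)\to[0,2]$ be Borel functions with $\sum_nA_n(x)B_n(y)\le1$ for all $x,y$. Then*

$$F(x,y,z)=\sum_{n=1}^NA_n(x)B_n(y)C_n(z)\qquad\text{satisfies}\qquad\|F-D^2\|_{L^1}\ge c_d\,N^{-24/d}.$$

We use the following fact about nonnegative functions. Without the positive part cancelling near most points, the integral would only be of order $r^2$. The lemma gains a factor $\sqrt r$.

**Lemma 6.2.** *Let $\varphi\colon\mathbb R\to[0,\infty)$ be of class $C^3$ with $|\varphi''|,|\varphi'''|\le R$. Let $\ell\ge2$ be an integer and $r=\ell^{-2}$. Then*

$$\int_0^1\big(\varphi(z-r)-3\varphi(z)\big)^+\,dz\le\frac{6Rr^2}{\ell}.$$

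*Proof.* See Appendix A.1. ∎

*Proof of Theorem 6.1.* Put $\mu_n=\int A_n\cdot\int B_n$, so that $\sum_n\mu_n\le1$. Terms with $\mu_n=0$ vanish almost everywhere, and we discard them.

*Step 1: each term has a smooth density.* Let $\nu_n$ be the image of the measure $A_n(x)B_n(y)\,dx\,dy$ under $b$. Extend $A_n$ by zero to $\mathbb R^d$, and use the Fourier kernel $e^{-2\pi\mathrm i\langle\xi,\cdot\rangle}$. Then

$$\widehat\nu_n(\xi)=\int B_n(y)\,\widehat A_n\Big(\frac{\xi y}{2d}\Big)\,dy .$$

By the Cauchy–Schwarz inequality, a change of variables and Plancherel's theorem,

$$|\widehat\nu_n(\xi)|\le\|A_n\|_2\|B_n\|_2\Big(\frac{2d}{|\xi|}\Big)^{d/2}\le\sqrt{\mu_n}\,\Big(\frac{2d}{|\xi|}\Big)^{d/2}.$$

Also $|\widehat\nu_n(\xi)|\le\mu_n$. Put $\Lambda_n=2d\,\mu_n^{-1/d}\ge1$. Since $d\ge10$, the two bounds give

$$|\widehat\nu_n(\xi)|\le\mu_n\min\{1,(\Lambda_n/|\xi|)^5\}.$$

For $a\in\{0,1,2,3\}$ it follows that $\int|\xi|^a|\widehat\nu_n(\xi)|\,d\xi\le3\mu_n\Lambda_n^4$.

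By Fourier inversion, $\nu_n$ has a nonnegative density $\varphi_n$ of class $C^3$ on $\mathbb R$, and

$$|\varphi_n''|,\ |\varphi_n'''|\ \le\ R_n:=\kappa_d\,\mu_n^{1-4/d},\qquad\text{where }\kappa_d=3(2\pi)^3(2d)^4 .$$

Hölder's inequality yields

$$\sum_nR_n\le\kappa_dN^{4/d}. \tag{2}$$

*Step 2: testing near the zero set of $D$.* For $\tau\in[0,\frac12]$, define

$$\begin{aligned}
H(\tau)&=\iint F\big(x,y,b(x,y)+\tau\big)\,dx\,dy=\sum_n\int_0^1\varphi_n(z-\tau)\,C_n(z)\,dz,\\
E(\tau)&=\iint\big|F\big(x,y,b(x,y)+\tau\big)-\tau^2\big|\,dx\,dy .
\end{aligned}$$

Since $D^2=\tau^2$ at the points considered,

$$|H(\tau)-\tau^2|\le E(\tau)\qquad\text{and}\qquad\int_0^{1/2}E(\tau)\,d\tau\le\|F-D^2\|_{L^1}. \tag{3}$$

Choose $\ell=\lceil24\kappa_dN^{4/d}\rceil$ and $r=\ell^{-2}\le1/4$, and let $\tau\in[0,r]$. Apply Lemma 6.2 to each function $\varphi_n(\cdot-\tau)$. With $0\le C_n\le2$ and (2), we get

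$$H(\tau+r)-3H(\tau)\le\frac{12r^2}{\ell}\sum_nR_n\le\frac{r^2}{2}.$$

On the other hand,

$$(\tau+r)^2-3\tau^2=r^2+2\tau(r-\tau)\ge r^2 .$$

By (3), therefore, $E(\tau+r)+3E(\tau)\ge r^2/2$. Integrating over $\tau\in[0,r]$ gives $3\|F-D^2\|_{L^1}\ge r^3/2$. Hence

$$\|F-D^2\|_{L^1}\ge\frac1{6\ell^6}\ge\frac{N^{-24/d}}{6(25\kappa_d)^6}. \qquad ∎$$

## 7 Games That Need Polynomial Memory

### 7.1 The Game $G_d$

We construct a secrecy game whose gate is open with probability $(1+D^2)/2$.

**Questions.** A question has three blocks, $\omega=u_1\#u_2\#u_3\#$. At each stage of a block, the signal is $\#$ with probability $1/2$, which ends the block. Otherwise it is a uniformly random letter. Letters belong to $\{0,1\}^d$ in the first two blocks and to $\{0,1\}$ in the third.

A word $u=a^1\cdots a^L$ represents

$$\operatorname{val}(u)=\sum_{r=1}^L2^{\,r-L-1}a^r .$$

For fixed $L$, this is a bijection from words to the points of $[0,1)^d$, respectively $[0,1)$, whose coordinates are multiples of $2^{-L}$. We write

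$$D(\omega)=D\big(\operatorname{val}(u_1),\operatorname{val}(u_2),\operatorname{val}(u_3)\big).$$

**Samplers.** The hidden state contains two independent *samplers*. Each holds an index $\iota\in\{1,\dots,d\}$ and three bits $X_1,X_2,X_3$. At the start of a round, $\iota$ is drawn uniformly and the bits are set to zero.

When a letter $a$ appears in block $r$, the sampler overwrites $X_r$ with probability $1/2$. The new value is the coordinate $a_\iota$ if $r\in\{1,2\}$, and $a$ itself if $r=3$.

Given $\omega$ and $\iota$, the three bits at the end of the question are independent. Their means are $\operatorname{val}(u_1)_\iota$, $\operatorname{val}(u_2)_\iota$ and $\operatorname{val}(u_3)$. The sampler's *output* $X_1X_2/2-X_3\in[-1,\frac12]$ therefore has conditional mean $D(\omega)$.

**The gate.** If $\theta=1$ and the two outputs are $W$ and $W'$, the answer state is open with probability $(1+WW')/2$. By independence,

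$$\alpha(\omega)=\frac{1+D(\omega)^2}{2}. \tag{4}$$

During a question, the state records $\theta$, the block number and both samplers. This gives $2\cdot3\cdot(8d)^2$ states. There are three further answer states: $\theta=0$, open, and closed. So $|K|=384d^2+3$.

### 7.2 The Lower Bound

**Theorem 7.1.** *The game $G_d$ has value $1/2$. Every automaton $\sigma$ with $|M_t|=o(t^{d/240})$ satisfies $\gamma_t(\sigma)\to0$.*

*Proof.* The value is $1/2$ by (4) and Lemma 5.2(1).

Fix such an automaton. Consider a public history $h$ after which a round begins at stage $t$, with $\mathbb P_\sigma(\theta=1\mid h)>0$. We show that the leak of this round is at least $1/(8t)$ once $t$ exceeds a threshold independent of $h$.

Put $L=\lfloor\frac15\log_2t\rfloor$, and consider questions whose three words all have length $L$. For these, define

$$f(u_1,u_2,u_3)=2\,\mathbb P_\sigma\big(\text{the answer state is open and Player 1 plays }\mathsf N\ \big|\ \theta=1,h,\omega\big).$$

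By (4), the bias on question $\omega$ is

$$e=\frac{D(\omega)^2-f(u_1,u_2,u_3)}2. \tag{5}$$

*Step 1: the automaton factorizes $f$.* Call a pair (memory, state) a *configuration*. During a question, the law of the next signal depends only on the block number, which is public. So conditioning on later signals of the question does not change the law of earlier configurations. Given the signals, configurations form a Markov chain whose kernel at each stage depends only on the stage and its signal.

Let $\zeta$ and $\zeta'$ be the configurations at the starts of blocks 2 and 3, that is, at stages $t+L+1$ and $t+2L+2$. Then

$$f(u_1,u_2,u_3)=\sum_{\zeta,\zeta'}A_\zeta(u_1)\,B_{\zeta\zeta'}(u_2)\,C_{\zeta'}(u_3). \tag{6}$$

The factors are as follows:

- $A_\zeta(u_1)$ is the probability of $\zeta$ given $\theta=1$, $h$ and the first block.
- $B_{\zeta\zeta'}(u_2)$ is the probability of moving from $\zeta$ to $\zeta'$ given the second block.
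- $C_{\zeta'}(u_3)\in[0,2]$ is twice the probability, from $\zeta'$ and given the third block, of reaching the open state and playing $\mathsf N$.

In particular, $\sum_{\zeta,\zeta'}A_\zeta(u_1)B_{\zeta\zeta'}(u_2)=1$. The number of terms in (6) is

$$N=|K|^2\,|M_{t+L+1}|\,|M_{t+2L+2}|=o(t^{d/120}).$$

*Step 2: the factorization is inaccurate.* Extend each factor to a function of real arguments by rounding all coordinates down to multiples of $2^{-L}$ and reading the corresponding word. Rounding changes $b$ and $z$ by at most $2^{-L}$ each. Since $|D|\le1$, it changes $D^2$ by at most $4\cdot2^{-L}$.

Theorem 6.1 now shows that, for uniformly random words of length $L$,

$$\mathbb E\,\big|f(u_1,u_2,u_3)-D(\omega)^2\big|\ \ge\ c_dN^{-24/d}-4\cdot2^{-L}.$$

We have $N^{24/d}=o(t^{1/5})$ and $2^L>t^{1/5}/2$. So for large $t$, the right-hand side is at least $2\cdot2^{-L}$. By (5) and Jensen's inequality, the mean of $e^2$ over these questions is at least $2^{-2L}$.

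*Step 3: the leaks are not summable.* All three words have length $L$ with probability $2^{-3L-3}$, and given this they are uniformly distributed. The leak of the round is therefore at least

$$2^{-5L-3}\ge\frac1{8t}.$$

Round lengths are independent and identically distributed with mean $7$. So the starting stages $t_n$ of the rounds satisfy $t_n/n\to7$ almost surely. Hence $\sum_n\rho_n=\infty$ almost surely, and Lemma 5.2(2) completes the proof. ∎

This proves Theorem 3.1(2).

### 7.3 Variants of the Model

The lower bound survives two common changes to the definitions.

**Corollary 7.2.**

1. *Let $\sigma$ be an automaton for $G_d$, except that all its memory sets equal $\mathbb N$. Let $b_t=o(t^{d/240})$ be nonnegative. Then*
$$\limsup_t\gamma_t(\sigma)\le\mathbb P_\sigma(m_t>b_t\text{ for infinitely many }t).$$
2. *There is a finite game of value $1/2$, controlled by the informed player, in which both actions are announced after each stage and there are no other signals, with the following property. Against every automaton with $|M_t|=o(t^{d/240})$, Player 2 can make the expected stage payoff tend to $0$. This holds even if memory updates may use his actions.*

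*Proof.* See Appendix A.2. ∎

## 8 Related Work

**Uniform Values under Incomplete Information.** Aumann and Maschler [2] solved the case of a state that never changes. Renault [18] treated uncontrolled Markov chains, and Neyman [16] constructed optimal strategies for them. Rosenberg, Solan and Vieille [21] studied incomplete information with a single controller. The general existence theorem is Renault's [19], and Renault and Venel [20] characterized the value. These works establish what can be guaranteed. Theorem 3.1 concerns the memory needed to guarantee it.

**Memory and Computability.** The closest results are the finite-memory theorem of Chatterjee, Saona and Ziliotto [5] and the bounds of Hansen, Ibsen-Jensen and Neyman [12, 13]. The latter give finite memory with a clock in absorbing games, and $O(\log t)$ memory states with high probability in stochastic games. By Corollary 7.2(1), none of these bounds extends to informed controllers. Long-run values of POMDPs are not approximable [15], although they can be approached from below [5]. Recent work gives approximation algorithms under additional assumptions, such as revealing signals [1] or a Doeblin condition [4].

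**Nonnegative Realizations.** Imitating a prescribed signal law with a controlled process is the trace refinement problem of [10], and our gate follows the same idea of discarding surplus probability. It is classical that a process of finite linear rank need not be a function of a finite Markov chain [8]. Theorem 6.1 gives a quantitative obstruction of this kind, which also applies to time-dependent machines.

The passage from limited memory to nonnegative factorizations is standard in communication complexity and the theory of extended formulations [9, 22]. The Fourier estimate in Step 1 of Theorem 6.1 is a continuous version of the inner-product bound used by Chor and Goldreich [6]. The additional step here is to combine this smoothing with the quadratic vanishing of the target function.

## 9 Conclusion & Future Work

An informed controller can always play nearly optimally with polynomially many memory states, and no fixed polynomial suffices for all games. The cause is the need to protect a permanent secret while responding to a changing state. The same mechanism rules out approximating the value from below.

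Three questions remain. The first is the correct dependence of the exponent on $|K|$. The second is the memory required by the uninformed player, to whom our compression argument does not apply. The third is whether the value can be approximated from above.

## A Omitted Proofs

### A.1 Proof of Lemma 6.2

Split $[0,1]$ into $\ell$ intervals of length $1/\ell$. It suffices to bound the integral over each by $6Rr^3$, because $\ell\cdot6Rr^3=6Rr^2/\ell$.

Let $U$ be one of these intervals. Its closed $r$-neighbourhood $U'$ has length at most $3/\ell$. Put $\lambda=\max_{U'}\varphi''\le R$. For $z\in U$, the inequality $\varphi(z+r)\ge0$ and Taylor's theorem give

$$\varphi(z-r)-3\varphi(z)\le\big[\varphi(z-r)-2\varphi(z)+\varphi(z+r)\big]-\varphi(z)\le\lambda r^2-\varphi(z). \tag{7}$$

*Case $\lambda\le6R/\ell$.* By (7), the integrand is at most $6Rr^2/\ell$. The integral over $U$ is therefore at most $6Rr^2/\ell^2=6Rr^3$.

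*Case $\lambda>6R/\ell$.* Then $\varphi''\ge\lambda-3R/\ell\ge\lambda/2$ on $U'$. By (7), the integrand is at most $\lambda r^2$ and vanishes outside

$$V=\{z\in U:\varphi(z)<\lambda r^2\}.$$

For $z_1,z_2\in V$ with midpoint $z_0$, we have $\varphi(z_0)\ge0$, so

$$2\lambda r^2>\varphi(z_1)+\varphi(z_2)-2\varphi(z_0)\ge\frac\lambda2\Big(\frac{z_1-z_2}2\Big)^2 .$$

Thus $V$ has diameter at most $4r$, and the integral over $U$ is at most $4\lambda r^3\le4Rr^3$. ∎

### A.2 Proof of Corollary 7.2

(1) Let $\eta$ exceed the probability in the statement. Then there is a constant $c\ge0$ with

$$\mathbb P_\sigma(m_t>b_t+c\text{ for some }t)\le\eta .$$

Let $\sigma'$ follow $\sigma$, but replace the memory by $0$ whenever it would exceed $b_t+c$. The two plays can be coupled to agree forever with probability at least $1-\eta$. Hence $\gamma_t(\sigma)\le\gamma_t(\sigma')+\eta$ for all $t$. Theorem 7.1 gives $\gamma_t(\sigma')\to0$.

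(2) We first allow memory updates in $G_d$ to use Player 2's actions. Define his strategy recursively: throughout each round, he guesses the bit that is more likely at the start of that round. His actions up to the end of round $n$ are then determined by $\mathcal F_n$. So the factorization (6) still holds, with $B$ and $C$ now also depending on $h$. The proofs of Theorem 7.1 and Lemma 5.2(2) apply unchanged, and the expected stage payoff tends to $0$.

Next we replace signals by actions. In every state of $G_d$ other than the open state, the next signal does not depend on Player 1's action. Draw that signal in advance and include it in the state. Let Player 1's action set be $S$. She must play the prescribed signal, or one of $\mathsf Y,\mathsf N$ in the open state. The game then continues as $G_d$ does given that signal. Any other action leads to an absorbing state with payoff $0$.

In this game, the hiding strategy still guarantees $1/2$, and a constant guess still holds Player 1 to at most $1/2$.

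An automaton for the new game yields an automaton for $G_d$ with the same memory sets. The latter updates its memory as though the announced signal had been prescribed and played. In the open state, it replaces forbidden actions by $\mathsf N$.

Let Player 2 use the strategy above, extended arbitrarily to histories that are impossible in $G_d$. The two plays can be coupled to agree until Player 1's first forbidden action. After that stage, all payoffs in the new game are $0$. Its expected stage payoffs are therefore at most those in $G_d$, which tend to $0$. ∎
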